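\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Step size control for embedded Runge-Kutta methods:\\ convergence for generic systems and failure for scalar ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this work, we determine whether the usual adaptive Runge-Kutta algorithm converges, for a generic autonomous ODE, when the tolerance $\tau$ goes to zero. The answer depends on the dimension. For generic systems of at least two equations, we prove convergence for every initial condition, uniformly on compact sets. With local extrapolation the error is $O(\tau\log(1/\tau))$, and this rate is sharp. For scalar equations, convergence is not generic. For the Dormand-Prince and Bogacki-Shampine pairs, and for a class of controllers that contains the elementary and PI rules, we construct an open set of equations having a solution for which the error does not go to zero. For the elementary controller, this happens on an open set of initial conditions, and we characterize the generic scalar equations for which convergence is uniform. An explicit counterexample for the algorithm of \texttt{ode45} is $y'=1+3y^2+2y^3-6y^4+3y^5$. Generic convergence is restored if the step size can only grow by finitely many ratios.
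\end{abstract}

\begin{center}
{\bf \small Key words}
{\small Adaptive time stepping $\cdot$ Embedded Runge-Kutta pairs $\cdot$ Local error control\\
Convergence $\cdot$ Generic vector fields $\cdot$ Shooting}
\end{center}

\section{Introduction}
\label{sec:intro}

This paper is about the convergence of the algorithm that is most commonly used to integrate ordinary differential equations (ODEs). Two Runge-Kutta formulas are applied at each step, their difference is compared with a tolerance $\tau$, and the outcome decides whether the step is kept and how long the next one will be. We ask whether the computed solution tends to the true one as $\tau\to0$. There are two reasons for looking at this question. First, the user of such a code chooses $\tau$ and not the mesh, so the classical convergence theorem, which assumes that all steps go to zero, does not apply. Second, results on the long time behaviour of adaptive codes take the success of the error control, or convergence on finite intervals, as a hypothesis \cite{HigStu98,Lam00}. The error estimate can vanish identically for special equations, so the natural question is whether the algorithm converges for \emph{generic} ones.

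We refer to \cite{HNW93} for an account of step size control, and to \cite{GLS88,ShaRei97} for the rules used in software. The asymptotic theory is built on the leading term $h^kE_0(y)$ of the error estimate. If $E_0$ does not vanish along the solution, the steps are of size $\tau^{1/k}$, and the global error is well understood \cite{Ste80,Hig91,StoNip91}. However, $E_0$ maps the phase space $\R^d$ to $\R^d$. It therefore has zeros that no small perturbation can remove, and when $d=1$ whole intervals of initial conditions lead to them.

The closest earlier work is that of Stuart \cite{Stu97}. He proves convergence in a probabilistic sense with respect to the initial condition, by an approach which requires $d>1$, and deterministic convergence for modified algorithms. Lamba and Stuart \cite{LamStu98} and Lamba \cite{Lam00} obtain, for a class of pairs, estimates that are uniform near equilibria. For the unmodified algorithm and nonlinear equations, these proofs need the solution to stay away from the other zeros of $E_0$ (see also the discussion in \cite{LMS07}). Calvo, Higham, Montijano and R\'andez \cite{CHMR97} show that such a zero can destroy the proportionality between the error and $\tau$, and they change the controller to recover it. Aves, Griffiths and Higham \cite{AGH97} found that spurious fixed points can survive error control for scalar equations, but generally not for systems. Such fixed points involve steps that are not small, and they do not decide what happens on a finite interval when the first step goes to zero with $\tau$. As far as we know, it has remained open whether the unmodified algorithm converges through a generic zero of $E_0$.

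We answer this question for problems of the form
\begin{equation}
\label{eq:ivp}
y'(t)=f(y(t)),\quad t\in[0,T],\qquad y(0)=y_0,
\end{equation}
where $f:\R^d\to\R^d$ is $C^\infty$. The idea is to compare two consecutive error estimates, which brings in the derivative of $E_0$ along the flow. If $d\geq2$, the two estimates cannot both be misleading for a generic $f$, and the algorithm converges for \emph{all} initial conditions (Theorem~\ref{th:conv} and Corollary~\ref{cor:systems}). If $d=1$, the estimate vanishes along a curve in the $(y,h)$ plane, and a geometric sequence of steps can follow that curve. We prove that the usual controllers do produce such sequences. Starting from a step of size $\tau^{1/k}$, and without a single rejection, they reach a step whose length does not depend on $\tau$ (Theorems~\ref{th:continuous}, \ref{th:open} and~\ref{th:uniform}). All our statements are in exact arithmetic.

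The algorithm is described in Section~\ref{sec:algo}. We prove the convergence results in Section~\ref{sec:conv} and the negative results in Section~\ref{sec:fail}. The role of the controller is discussed in Section~\ref{sec:choice}. In Section~\ref{sec:examples} we give explicit counterexamples for two standard pairs, whose coefficients are computed in the Appendix.

\section{Formulation of the adaptive algorithm}
\label{sec:algo}

\subsection{Embedded pairs}

We denote by $\varphi_t$ the flow of $f$. We consider an explicit Runge-Kutta pair with matrix $A$, nodes $c=A\1$ and weights $b$ and $\hat b$, and we write $\beta=b-\hat b$. The step and the error estimate are
\[
\Phi(y,h)=y+h\sum_ib_if(Y_i),\qquad e(y,h)=h\sum_i\beta_if(Y_i),\qquad Y_i=y+h\sum_{j<i}a_{ij}f(Y_j).
\]
The two formulas have orders $k-1$ and $k$, with $k\geq2$, and $p\in\{k-1,k\}$ is the order of $\Phi$. The usual choice $p=k$ is called local extrapolation. There are smooth functions $E$ and $L$ such that
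\[
e(y,h)=h^kE(y,h),\qquad \Phi(y,h)-\varphi_h(y)=h^{p+1}L(y,h).
\]
Our results involve the four vector fields
\[
E_0=E(\cdot,0),\qquad \dot E_0=DE_0\,f,\qquad E_1=\partial_hE(\cdot,0),\qquad L_0=L(\cdot,0),
\]
which are polynomials in the derivatives of $f$ of order at most $k$. Let $m_j=\sum_i\beta_ic_i^j$. We assume throughout that
\begin{equation}
\label{eq:pair}
\gamma:=\beta^TA^{k-1}\1\neq0,\qquad m_{k-1}\neq0,\qquad \frac{m_k}{m_{k-1}}\geq0.
\end{equation}
These conditions hold for the pairs of Section~\ref{sec:examples}. They are only needed for the positive results.

\subsection{Step size controllers}

We fix a norm on $\R^d$, a positive locally Lipschitz weight $w$ on $\R^d\times\R^d$, a positive continuous function $\alpha$, and a maximal ratio $M>1$. A trial step $(y_n,h_n)$ is \emph{accepted} if
\[
r_n:=\frac{\Vert e(y_n,h_n)\Vert}{\tau\,w(y_n,\Phi(y_n,h_n))}\leq1,
\]
and then $y_{n+1}=\Phi(y_n,h_n)$ and $t_{n+1}=t_n+h_n$, with $t_0=0$. Otherwise it is \emph{rejected} and replaced by a shorter one, according to a rule which plays no role here. The first trial step is $\alpha(y_0)\tau^{1/k}$. After an accepted step, the next trial step is $\rho_nh_n$, where $\rho_n\leq M$ is chosen by the \emph{controller}.

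For the convergence results we only retain the following properties.

\begin{definition}
Let $\cR\subset[1,M]$ be a compact set containing $1$. An \emph{$\cR$-run} is a sequence of accepted steps $(y_n,h_n)_{0\leq n<N}$ such that $t_N\leq T$,
\[
h_0\leq\alpha(y_0)\tau^{1/k}\quad\text{and}\quad \frac{h_{n+1}}{h_n}\in(0,1]\cup\cR.
\]
Its \emph{error} is $\max_{n\leq N}\Vert y_n-\varphi_{t_n}(y_0)\Vert$.
\end{definition}

Every controller produces $[1,M]$-runs. A code that only halves or doubles its steps produces $\{1,2\}$-runs. For the negative results we must follow the actual algorithm.

\begin{definition}
\label{def:controller}
A controller is \emph{continuous} if, as long as no step has been rejected, $\rho_n=P_n(r_0,\dots,r_n)$, where the functions $P_n:[0,1]^{n+1}\to(0,M]$ are continuous and satisfy, for some constant $r_c\in(0,1)$,
\[
P_n=M\ \text{ if } r_n\leq r_c,\qquad P_n\leq1\ \text{ if } r_n=1.
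\]
The \emph{elementary controller} with safety factor $s\in(0,1)$ is the continuous controller
\[
\rho_n=\min\left(M,\,s\,r_n^{-1/k}\right).
\]
\end{definition}

\begin{remark}
The \textsc{Matlab} codes \texttt{ode45} and \texttt{ode23} \cite{ShaRei97} use the elementary controller with $s=0.8$ and $M=5$, and for scalar equations the weight $w(y,\tilde y)=\max(|y|,|\tilde y|,w_0)$. PI rules of the form $\rho_n=\min(M,s\,r_n^{-a_1}\max(r_{n-1},10^{-4})^{a_2})$, with $a_1,a_2>0$, are also continuous. Codes also impose a fixed maximal step and shorten the last step. These two devices are inactive in our counterexamples, which take place on an arbitrarily short time interval.
\end{remark}

\section{General framework for convergence}
\label{sec:conv}

\subsection{Preliminaries}

The following condition allows $E_0$ to vanish.

\begin{definition}
We say that $f$ is \emph{$\cR$-nondegenerate} at $y$ if one of the following holds:
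\begin{itemize}
\item $f(y)=0$ and $Df(y)$ is invertible;
\item $f(y)\neq0$ and $\Vert E_0(y)\Vert+\Vert\dot E_0(y)+(\rho-1)E_1(y)\Vert>0$ for all $\rho\in\cR$.
\end{itemize}
\end{definition}

Let $K$ be a compact set of initial conditions whose solutions exist on $[0,T]$. We set
\[
\Gamma=\{\varphi_t(y_0):\ y_0\in K,\ 0\leq t\leq T\},\qquad \sigma=\tau^{1/(k+1)}.
\]
The letter $C$ stands for constants that depend neither on $\tau$ nor on the run. We use the classical estimate obtained by transporting the local errors with the flow \cite[Section II.3]{HNW93}. There is $\bar h>0$ such that, if $y_0\in K$, $t_n\leq T$ and $h_j\leq\bar h$ for all $j<n$, then
\begin{equation}
\label{eq:global}
\Vert y_n-\varphi_{t_n}(y_0)\Vert\leq C\sum_{j<n}h_j^{p+1}\Vert L(y_j,h_j)\Vert\leq C\sum_{j<n}h_j^{p+1}.
\end{equation}

\subsection{The bound on the step sizes}

As in \cite{LMS07}, we look at the first step that is too long and use the maximal ratio. The new point is to test that step together with the previous one.

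\begin{lemma}
\label{lem:steps}
Assume that $f$ does not vanish on $\Gamma$ and is $\cR$-nondegenerate there. There is $B>0$ such that, for $\tau$ small enough, every $\cR$-run starting in $K$ satisfies $h_n\leq B\sigma$ for all $n$.
\end{lemma}

\begin{proof}
By compactness, there are $\mu>0$ and a compact neighbourhood $\Gamma'$ of $\Gamma$ such that
\begin{equation}
\label{eq:mu}
\Vert E_0(y)\Vert+\Vert\dot E_0(y)+(\rho-1)E_1(y)\Vert\geq\mu,\quad\text{for all } y\in\Gamma',\ \rho\in\cR.
\end{equation}
Let $W$ bound $w(y,\Phi(y,h))$ on $\Gamma'\times[0,1]$, and choose $B$ such that $2W(M/B)^{k+1}\leq\mu/2$.

Suppose that $n$ is the first index with $h_n>B\sigma$. Since $\tau^{1/k}=o(\sigma)$, we have $n\geq1$. Write $y=y_{n-1}$, $h=h_{n-1}$ and $\rho=h_n/h$. Then $\rho\in\cR$ and $B\sigma/M\leq h\leq B\sigma$. By \eqref{eq:global}, $y_{n-1}$ and $y_n$ lie in $\Gamma'$. Both steps are accepted and have length at least $h$, so
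\[
\Vert E(y_j,h_j)\Vert\leq\frac{W\tau}{h^k}\leq W\left(\frac MB\right)^{k+1}h\leq\frac{\mu h}4,\qquad j=n-1,\,n.
\]
On the other hand, Taylor's formula gives
\begin{align*}
E(y_{n-1},h_{n-1})&=E_0(y)+O(h),\\
E(y_n,h_n)-E(y_{n-1},h_{n-1})&=h\left(\dot E_0(y)+(\rho-1)E_1(y)\right)+O(h^2).
\end{align*}
The left hand side of \eqref{eq:mu} is therefore at most $\mu/2+O(h)$, which is impossible for small $\tau$.
\end{proof}

\subsection{The bound on the error}

\begin{theorem}
\label{th:conv}
Assume that $f$ is $\cR$-nondegenerate on $\Gamma$. For $\tau$ small enough, the error of every $\cR$-run starting in $K$ is at most
\[
C\tau\log(1/\tau)\ \text{ if } p=k,\qquad C\tau^{(k-1)/k}\ \text{ if } p=k-1.
\]
\end{theorem}

\begin{proof}
\emph{Away from equilibria.} Suppose first that $K$, and hence $\Gamma$, contains no equilibrium. Let $g(t)=E_0(\varphi_t(y_0))$. By Lemma~\ref{lem:steps} and \eqref{eq:global}, we have $E(y_n,h_n)=g(t)+O(\sigma)$ for $t\in[t_n,t_{n+1}]$. As the step is accepted and $h_n^k\sigma\leq C\tau$, we get
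\[
h_n^k\left(\Vert g(t)\Vert+\sigma\right)\leq C\tau,\qquad t\in[t_n,t_{n+1}].
\]
By \eqref{eq:global}, the error is at most
\begin{equation}
\label{eq:integral}
C\tau^{p/k}\int_0^T\frac{dt}{(\Vert g(t)\Vert+\sigma)^{p/k}}.
\end{equation}
Taking $\rho=1$ in \eqref{eq:mu} gives $\Vert g\Vert+\Vert g'\Vert\geq\mu$. We split $[0,T]$ into a bounded number of intervals on which $g'$ varies by at most $\mu/4$. If $\Vert g\Vert\leq v\leq\mu/2$ at two points $t,t'$ of one such interval, then $\Vert g'(t)\Vert\geq\mu/2$, and $2v\geq\Vert g(t)-g(t')\Vert\geq\mu|t-t'|/4$. Thus $\{\Vert g\Vert\leq v\}$ has measure at most $Cv$, for all $v>0$. The integral in \eqref{eq:integral} is then $O(\log(1/\sigma))$ if $p=k$, and $O(1)$ if $p<k$.

\emph{Near an equilibrium.} The set $K$ contains finitely many equilibria. By the first part, it is enough to treat the initial conditions in a small ball around one of them, which we place at the origin. Since $E(0,h)=L(0,h)=0$ and $D_yE(0,0)=\gamma Df(0)^k$ is invertible, there are $\eta>0$ and $h_*\in(0,\bar h]$ such that
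\[
\Vert E(y,h)\Vert\geq C^{-1}\Vert y\Vert,\quad \Vert L(y,h)\Vert\leq C\Vert y\Vert,\qquad\text{for }\Vert y\Vert\leq\eta,\ h\leq h_*.
\]
Moreover $\Vert\Phi(y,h)\Vert\leq(1+Ch)\Vert y\Vert$ for $\Vert y\Vert\leq\eta$ and $h\leq T$. So if $\Vert y_0\Vert$ is small enough, the run and the solution stay in the ball of radius $\eta$, and their norms grow at most by a factor $e^{CT}$ on any subinterval.

As long as $h_n\leq h_*$, acceptance gives $h_n^k\Vert y_n\Vert\leq C\tau$. The local error is then at most $Ch_n\tau^{p/k}$, and the global error is at most $C\tau^{p/k}$. If $n$ is the first index with $h_n>h_*$, then $n\geq1$ and $h_{n-1}>h_*/M$, so $\Vert y_{n-1}\Vert\leq C\tau$. From time $t_{n-1}$ on, the run and the solution are both $O(\tau^{p/k})$, and so is their difference.
\end{proof}

\subsection{Generic vector fields}

We now check that the hypothesis of Theorem~\ref{th:conv} is generic, both topologically and in the sense of prevalence \cite{HSY92}. Let $\mathcal P$ be the space of polynomial vector fields of degree at most $k$.

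\begin{proposition}
\label{prop:generic}
Assume that $d\geq2$, or that $\cR$ is finite. For every $f$ and almost every $q\in\mathcal P$, the field $f+q$ is $\cR$-nondegenerate on $\R^d$. Moreover, the fields that are $\cR$-nondegenerate on a given compact set form an open and dense set for the $C^k$ topology on that set.
\end{proposition}

\begin{proof}
By Sard's theorem, applied to the constant term of $q$, the equilibria of $g=f+q$ are nondegenerate for almost every $q$. The expansion of $e$ in elementary differentials shows that, for the field $g$,
\begin{align*}
E_0&=\frac{m_{k-1}}{(k-1)!}D^{k-1}g(g,\dots,g)+(\text{derivatives of order}\leq k-2),\\
\dot E_0+(\rho-1)E_1&=\left(\frac{m_{k-1}}{(k-1)!}+(\rho-1)\frac{m_k}{k!}\right)D^kg(g,\dots,g)+(\text{derivatives of order}\leq k-1).
\end{align*}
By \eqref{eq:pair}, both leading coefficients are nonzero for $\rho$ in an open interval containing $[1,M]$. The derivatives of $q$ at a point can be varied independently. Hence
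\[
(q,y,\rho)\mapsto\left(E_0(y),\,\dot E_0(y)+(\rho-1)E_1(y)\right)\in\R^{2d}
\]
is a submersion where $g(y)\neq0$. Its zero set there is a manifold of dimension $\dim\mathcal P+1-d$, whose projection on $\mathcal P$ has measure zero if $d\geq2$. If $\cR$ is finite, we fix $\rho$, and the dimension becomes $\dim\mathcal P-d$. This proves the first claim, and density.

For openness, let $f_j\to f$ in $C^k$, with $f_j$ degenerate at $y_j$ and $y_j\to y$. We show that $f$ is degenerate at $y$. If $f(y)\neq0$, this follows from the compactness of $\cR$. It is also clear if $f_j(y_j)=0$ for infinitely many $j$. In the remaining case, $f(y)=0$, $f_j(y_j)\neq0$, and the field $E_0$ of $f_j$ vanishes at $y_j$. Every elementary differential of order $k$ other than $(Df)^{k-1}f$ contains $f$ at least twice, so
\[
\gamma Df_j(y_j)^{k-1}f_j(y_j)=O\left(\Vert f_j(y_j)\Vert^2\right).
\]
Dividing by $\Vert f_j(y_j)\Vert$ and passing to the limit, we see that $Df(y)$ is singular.
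\end{proof}

\begin{corollary}
\label{cor:systems}
Let $d\geq2$. For every $f$ and almost every $q\in\mathcal P$, the adaptive algorithm applied to $f+q$ converges at the rate of Theorem~\ref{th:conv}. This holds for every controller, every $T$, and uniformly on every compact set of initial conditions whose solutions exist on $[0,T]$.
\end{corollary}

\subsection{Sharpness of the rate}

The next proposition quantifies the loss of proportionality studied in \cite{CHMR97}.

\begin{proposition}
\label{prop:sharp}
Consider the elementary controller, with $p=k$. Assume that $E_0(y_*)=0$, $\dot E_0(y_*)\neq0$ and $L_0(y_*)\neq0$. If $a>0$ is small and $y_0=\varphi_{-a}(y_*)$, the error on $[0,a]$ is at least $C^{-1}\tau\log(1/\tau)$ for all small $\tau$.
\end{proposition}

\begin{proof}
Write $r_n=h_n^kN_n/\tau$, where $N_n=N(y_n,h_n)$ and $N=\Vert E\Vert/w$ is locally Lipschitz, and let $x_n=a-t_n$. For small $a$, there is $\mu>0$ such that $\mu x\leq N(\varphi_{-x}(y_*),0)\leq Cx$ on $[0,a]$, and $r_0$ tends to a limit $2\underline r\in(0,s^k)$ as $\tau\to0$. We claim that, for $B$ large and $\tau$ small,
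\[
\underline r\leq r_n<1\quad\text{and}\quad N_n\geq\mu x_n/2,\qquad\text{as long as } x_n\geq B\sigma.
\]
If this holds up to $n$, then $h_j\leq C\sigma$ and $h_j\leq\theta x_j$ for $j\leq n$, where $\theta=(2/\mu)^{1/k}B^{-1-1/k}$ is as small as we wish. By \eqref{eq:global}, the error so far is $O(\sigma^k)=o(\sigma)$. Hence $N_{n+1}\geq\mu x_{n+1}/2$ and $N_{n+1}/N_n=1+O(\theta)$. The claim follows from $r_{n+1}=\min(M^kr_n,s^k)N_{n+1}/N_n$.

We also have $N_n\leq Cx_n$, so $C^{-1}\tau\leq h_n^kx_n\leq C\tau$ for these steps. Let $J$ be the first index with $x_J<B\sigma$. Transporting the local errors with the flow, we obtain
\[
y_J-\varphi_{t_J}(y_0)=\sum_{n<J}h_n^{k+1}\left(L_0(y_*)+O(x_n)\right)=L_0(y_*)\sum_{n<J}h_n^{k+1}+O(\tau).
\]
Finally, $\sum_{n<J}h_n^{k+1}\geq C^{-1}\tau\sum_{n<J}h_n/x_n\geq\frac12C^{-1}\tau\log(a/(B\sigma))$.
\end{proof}

\section{Failure of convergence for scalar equations}
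\label{sec:fail}

From now on $d=1$.

\begin{definition}
A point $y_*$ is a \emph{regular zero} if $E_0(y_*)=0$, while $f$, $\dot E_0$, $E_1$ and $L_0$ are nonzero at $y_*$. Its \emph{slope} is
\[
\lambda=-\frac{\dot E_0(y_*)}{E_1(y_*)}.
\]
\end{definition}

A regular zero is a simple zero of $E_0$. It persists under $C^k$ small perturbations of $f$, and its slope varies continuously. The field $f$ is $[1,M]$-nondegenerate at $y_*$ exactly when $\lambda\notin[0,M-1]$. In this section we fix a continuous controller and a regular zero with
\[
0<\lambda<M-1.
\]

\subsection{Reformulation near a regular zero}

We use the coordinate $x$ defined by $y=\varphi_x(y_*)$, in which the ODE reads $x'=1$. A step becomes
\[
X(x,h)=x+h+h^{p+1}\ell(x,h),\qquad \ell(0,0)=\frac{L_0(y_*)}{f(y_*)}\neq0.
\]
Let $\kappa=E_1(y_*)/w(y_*,y_*)$, and let $U(x,h)$ be the function $E(y,h)/(\kappa\,w(y,\Phi(y,h)))$. Then
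\[
U(x,h)=h-\lambda x+V(x,h),
\]
where $V(0,0)=0$ and $V$ has a Lipschitz constant $O(\eta)$ on $Q=[-\eta,\eta]\times[0,\eta]$. Indeed, $E$ is smooth and vanishes at the origin, and $1/w$ is Lipschitz. We replace $\tau$ by $\tau/|\kappa|$, which only multiplies $\alpha$ by a constant. We call $(x_n,h_n)$ the $n$-th \emph{state}, and we set
\[
U_n=U(x_n,h_n),\qquad u_n=\frac{h_n^kU_n}{\tau},\qquad z_n=\frac{h_n^{k+1}}{\tau},
\]
so that $r_n=|u_n|$.

Rejections make the algorithm discontinuous. We therefore study the recursion
\begin{equation}
\label{eq:free}
x_{n+1}=X(x_n,h_n),\qquad h_{n+1}=\rho_nh_n,\qquad h_0=\alpha(y_0)\tau^{1/k},
\end{equation}
in which every step is kept, and $P_n$ is evaluated at the numbers $\min(r_j,1)$. Its states depend continuously on $x_0$ and $\tau$, and it coincides with the algorithm as long as all the $r_j$ are less than $1$. By Definition~\ref{def:controller}, $\rho_n>1$ implies $r_n<1$.

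\begin{lemma}
\label{lem:local}
Let $\eps>0$. If $\eta$ is small enough, the following properties hold.
\begin{enumerate}
\item[(a)] On $Q$, we have $h/2\leq X-x\leq2h$, and $U$ is increasing in $h$ and decreasing in $x$. Moreover $|V|\leq(h+\lambda|x|)/2$. In particular $\lambda|x|\leq3h+2|U|$, and
\[
U\geq0\ \Rightarrow\ \lambda x\leq3h,\qquad U\leq0\ \Rightarrow\ h\leq3\lambda x.
\]
\item[(b)] If the states $n$ and $n+1$ are in $Q$, there is $\eps_n\in[-\eps,\eps]$ such that
\begin{equation}
\label{eq:rec}
U_{n+1}-U_n=(\rho_n-1-\lambda+\eps_n)h_n,\qquad u_{n+1}=\rho_n^k\left(u_n+(\rho_n-1-\lambda+\eps_n)z_n\right).
\end{equation}
\item[(c)] If the states $0,\dots,n$ are in $Q$, then $t_{n+1}\leq5\eta$ and $|y_{n+1}-\varphi_{t_{n+1}}(y_0)|\geq C^{-1}h_n^{p+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the Lipschitz bound on $V$, from $X-x=(1+O(\eta))h$, and from $\rho_n\leq M$. For (c), we have $t_n\leq2(x_n-x_0)\leq4\eta$ and
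\[
x_{n+1}-(x_0+t_{n+1})=\sum_{j\leq n}h_j^{p+1}\ell(x_j,h_j).
\]
All the terms have the same sign, and $|\ell|$ and $|dy/dx|=|f|$ are bounded below.
\end{proof}

We always take $5\eta<T$. We say that the algorithm \emph{reaches $\delta$} if, for some $n$, the states $0,\dots,n$ of \eqref{eq:free} are in $Q$, the numbers $r_0,\dots,r_n$ are less than $1$, and $h_n\geq\delta$. By (c), its error is then at least $C^{-1}\delta^{p+1}$. Our goal is to reach a fixed $\delta$ with arbitrarily small tolerances.

\subsection{Nested intervals of tolerances}

By \eqref{eq:rec}, a ratio close to $1+\lambda$ keeps the state near the curve $U=0$. We show that the controller can be made to choose such a ratio again and again. We fix constants $\rho_*\in(1,1+\lambda)$, $r_*\in(0,1]$, $Z>0$ and $\eps>0$ such that
\begin{equation}
\label{eq:constants}
\rho_n\geq\rho_*\ \Rightarrow\ r_n\leq r_*,\qquad \eps<M-1-\lambda,\qquad \rho_*^kZ(1+\lambda-\rho_*-\eps)>r_*.
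\end{equation}
The first condition always holds with $r_*=1$. We then take $\eta$ as in Lemma~\ref{lem:local}.

\begin{definition}
Fix $x_0$. A compact interval $I\subset(0,\infty)$ of tolerances is a \emph{crossing} at index $n$ if
\begin{itemize}
\item for all $\tau\in I$, the states $0,\dots,n$ are in $Q$ and $r_j<1$ for $j<n$;
\item for all $\tau\in I$ such that $u_n\leq0$, we have $z_n\geq Z$;
\item $u_n$ takes on $I$ a positive value and a value less than $-r_*$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:nested}
There is $\delta>0$, independent of $x_0$, $I$ and $n$, such that every crossing $I$ contains a tolerance for which the algorithm reaches $\delta$.
\end{lemma}

\begin{proof}
Take $\tau_-\in I$ with $u_n<-r_*$, so that $\rho_n(\tau_-)<\rho_*$. Let $\tau_a$ be a zero of $u_n$ in $I$ that is nearest to $\tau_-$. Then $\rho_n(\tau_a)=M$. Moving from $\tau_a$ towards $\tau_-$, let $\tau_b$ be the first point where $\rho_n=\rho_*$. On the interval $I'$ with endpoints $\tau_a$ and $\tau_b$, we have
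\[
\rho_n\geq\rho_*,\qquad r_n<1,\qquad u_n\leq0,\qquad z_n\geq Z.
\]
If $h_n\geq\delta$ somewhere on $I'$, we are done. Otherwise $|U_n|\leq h_n/Z$ gives $\lambda|x_n|\leq(3+2/Z)\delta$ on $I'$. Hence the state $n+1$ is in $Q$, provided that $\delta$ is small in terms of $\eta$, $\lambda$, $M$ and $Z$. By \eqref{eq:rec} and \eqref{eq:constants},
\[
u_{n+1}(\tau_a)>0,\qquad u_{n+1}(\tau_b)\leq-\rho_*^kZ(1+\lambda-\rho_*-\eps)<-r_*.
\]
Also $z_{n+1}\geq z_n\geq Z$ on $I'$. So $I'$ is a crossing at index $n+1$, and $\min_{I'}h_{n+1}\geq\rho_*\min_Ih_n$. As $\rho_*>1$, this second case can only occur finitely many times.
\end{proof}

It remains to find crossings made of arbitrarily small tolerances.

\subsection{Continuous controllers}

\begin{theorem}
\label{th:continuous}
For every continuous controller there is $\lambda_0\in(0,M-1)$ with the following property. If $y_*$ is a regular zero with slope in $(\lambda_0,M-1)$, then the error of the algorithm started at $y_0=y_*$ does not tend to zero as $\tau\to0$.
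\end{theorem}

\begin{proof}
Let $\rho_*=(M+1)/2$, $r_*=1$, $Z=16/(M-1)$ and $\nu=1-\lambda/(M-1)$. We choose $\lambda_0$ so that $\nu\leq1/4$ and $4\nu Z\leq r_c$, and we take $\eps<\nu(M-1)/2$. Then
\begin{equation}
\label{eq:two}
Z(1+\lambda-\rho_*-\eps)>2,
\end{equation}
and \eqref{eq:constants} holds. Here $x_0=0$. If $\rho_i\geq\rho_*$ for $i\leq j$ and $h_j\leq\delta$, then $h_{j+1}\leq M\delta$ and $0\leq x_{j+1}\leq2\delta\rho_*/(\rho_*-1)$. We decrease the constant $\delta$ of Lemma~\ref{lem:nested} so that these bounds keep the states $0,\dots,j+1$ in $Q$.

\emph{The initial phase.} Suppose that the states $0,\dots,j$ are in $Q$ and that $\rho_i=M$ for $i<j$. Summing \eqref{eq:rec}, and using $0<U_0\leq2h_0$, we get $0<U_j\leq2h_0+2\nu h_j$. If moreover $z_j\leq Z$, then
\[
0<u_j\leq2\nu Z+C\tau^{\frac1k-\frac1{k+1}}\leq r_c
\]
for all $\tau\leq\bar\tau$, where $\bar\tau$ does not depend on $j$. So $\rho_j=M$. By induction, if $\tau\leq\bar\tau$, if the states $0,\dots,j$ are in $Q$, and if $\rho_i\geq1$ for $i<j$, then
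\begin{equation}
\label{eq:initial}
z_j\leq Z\quad\Rightarrow\quad u_j>0\ \text{ and }\ \rho_j=M.
\end{equation}
For each fixed $j$ this applies when $\tau$ is small, because $z_j=O(\tau^{1/k})$.

\emph{The crossings.} Let $(0,\tau_n)$ be the largest interval of this form in $(0,\bar\tau)$ on which
\[
\rho_j>\rho_*\quad\text{and}\quad h_j<\delta,\qquad j=0,\dots,n.
\]
We have $\tau_n>0$ by \eqref{eq:initial}, and $\tau_n\to0$ because $\rho_*^n\alpha(y_*)\tau_n^{1/k}\leq\delta$. For large $n$, these inequalities hold in the weak sense at $\tau=\tau_n$, and one of them is an equality.

If $h_j=\delta$, the algorithm reaches $\delta$ for $\tau=\tau_n$. If $\rho_j=\rho_*$, then $z_j>Z$ by \eqref{eq:initial}, and $u_j<1$. So \eqref{eq:rec} and \eqref{eq:two} give $u_{j+1}(\tau_n)<-1$. By \eqref{eq:initial} at index $j+1$, the interval $[\tau',\tau_n]$ is a crossing at index $j+1$ when $\tau'$ is small. In both cases, the algorithm reaches $\delta$ for some $\tau\leq\tau_n$.
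\end{proof}

\subsection{The elementary controller}

For the elementary controller, we do not need to start at $y_*$.

\begin{theorem}
\label{th:open}
Consider the elementary controller, with $k\geq3$, and a regular zero $y_*$ with $5/4\leq\lambda<M-1$. There are $a,\epsilon_0>0$ such that, for every $x_0\in(-a,0)$, the error of the algorithm started at $y_0=\varphi_{x_0}(y_*)$ is at least $\epsilon_0$ for a sequence of tolerances tending to zero.
\end{theorem}

\begin{proof}
We take
\[
\rho_*=2,\qquad r_*=\left(\frac s2\right)^k,\qquad \eps<\min\left(\frac1{100},M-1-\lambda\right),\qquad Z=\frac{s^k-r_*}{\lambda+\eps}.
\]
Since $s^k-r_*\geq7r_*$ and $(\lambda-1-\eps)/(\lambda+\eps)\geq4/21$, we have
\begin{equation}
\label{eq:fourthirds}
Z(\lambda-1-\eps)\geq\frac43r_*,
\end{equation}
and \eqref{eq:constants} holds.

\emph{Steady steps.} Call the step $j$ \emph{steady} if $r_*<u_j<s^k$. Suppose that $r_*\leq u_j\leq s^k$ and that the states $j$ and $j+1$ are in $Q$. Then $1\leq\rho_j\leq2$ and $\rho_j^ku_j=s^k$, so \eqref{eq:rec} gives
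\[
\frac{\lambda-1-\eps}2\,z_{j+1}\leq s^k-u_{j+1}\leq(\lambda+\eps)z_{j+1}.
\]
Consequently,
\begin{equation}
\label{eq:steady}
u_{j+1}<s^k,\qquad u_{j+1}\geq0\ \Rightarrow\ z_{j+1}\leq9,\qquad u_{j+1}\leq r_*\ \Rightarrow\ z_{j+1}\geq Z.
\end{equation}

\emph{The initial phase.} Choose $a\leq\eta$ so small that $\bar u=\alpha(y_0)^kU(x_0,0)$ lies in $(0,s^k)$ for all $x_0\in(-a,0)$, and fix such an $x_0$. For fixed $j$, the state $j$ tends to $(x_0,0)$ as $\tau\to0$. When $0<u_j\leq1$, we have
\[
u_{j+1}=\min(M^ku_j,s^k)\frac{U_{j+1}}{U_j}.
\]
Therefore $u_j\to\min(M^{kj}\bar u,s^k)$. Choose $n_0$ with $M^{k(n_0-1)}\bar u\geq s^k$. For fixed $j\geq n_0$, we have $\rho_{j-1}\to1$, so $U_j<U_{j-1}$ by \eqref{eq:rec}, and the step $j$ is steady for small $\tau$.

We fix $\bar\tau$ such that, for $\tau\leq\bar\tau$, the states $0,\dots,n_0$ are in $Q$, the numbers $r_0,\dots,r_{n_0}$ are less than $1$, the step $n_0$ is steady, and $z_{n_0}\leq9$. A state in $Q$ with $u_j\geq0$ and $z_j\leq9$ satisfies $\lambda x_j\leq3h_j\leq3(9\tau)^{1/(k+1)}$, so the next state is also in $Q$ if $\bar\tau$ is small. By \eqref{eq:steady}, the state $j+1$ is thus in $Q$ whenever $u_{n_0},\dots,u_j$ all lie in $[r_*,s^k]$.

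\emph{The crossings.} Let $(0,\tau_n)$ be the largest interval of this form in $(0,\bar\tau)$ on which the steps $n_0,\dots,n$ are steady. We have seen that $\tau_n>0$. A steady step has length at least $C^{-1}\tau^{1/k}$, and the total time is at most $5\eta$, so $\tau_n\to0$.

For large $n$ and $\tau=\tau_n$, all of $u_{n_0},\dots,u_n$ lie in $[r_*,s^k]$, and some step $j$ with $n_0<j\leq n$ is not steady. By \eqref{eq:steady}, $u_j=r_*$ and $z_j\geq Z$. Then $\rho_j=2$, and \eqref{eq:rec} and \eqref{eq:fourthirds} give
\[
u_{j+1}(\tau_n)\leq2^k\left(r_*-\frac43r_*\right)<-r_*.
\]
On the other hand, $u_{j+1}(\tau')>0$ for small $\tau'$. By the last implication in \eqref{eq:steady}, the interval $[\tau',\tau_n]$ is a crossing at index $j+1$. We conclude with Lemma~\ref{lem:nested}.
\end{proof}

If the initial condition is allowed to depend on $\tau$, we can treat all slopes and all small tolerances. The proof is a shooting argument. The run that it selects follows a repelling curve, in the manner of a canard \cite{BCDD81}.

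\begin{theorem}
\label{th:uniform}
Consider the elementary controller, a regular zero $y_*$ with $0<\lambda<M-1$, and a neighbourhood $K$ of $y_*$. There is $\epsilon_0>0$ such that, for every small enough $\tau$, the error is at least $\epsilon_0$ for some $y_0\in K$.
\end{theorem}

\begin{proof}
Take $\eps<M-1-\lambda$, and $\eta$ as in Lemma~\ref{lem:local}. Let $a>0$ be so small that $\varphi_x(y_*)\in K$ for $x\in[0,a]$, and that $(1+6\lambda)a<\eta$ and $3\lambda Ma<\eta$. Fix $\tau$ such that $h_0<\lambda a/3$ for all $x_0\in[0,a]$.

We follow \eqref{eq:free} as long as $x_j<a$ and $u_j\leq0$. Such a state has $h_j\leq3\lambda a$, so the next one is in $Q$. Let $\Omega$ be the set of $x_0\in[0,a]$ for which this process stops at an index $n$ with $x_n<a$ and $u_n>0$. The set $\Omega$ is relatively open, it contains $0$, and it does not contain $a$. Let $\bar x>0$ be the smallest point of $[0,a]\setminus\Omega$.

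We claim that $u_j>-s^k$ for all $j<n$ when $x_0\in\Omega$. Suppose that $u_j\leq-s^k$. If $i\geq j$ and $h_i\leq h_j$, then $U_i\leq U_j<0$ by monotonicity. In that case, either $r_i\geq1$ and $h_{i+1}\leq h_i$, or
\[
h_{i+1}\leq s\left(\frac{\tau}{|U_i|}\right)^{1/k}\leq s\left(\frac{\tau}{|U_j|}\right)^{1/k}\leq h_j.
\]
By induction $U_n<0$, which is a contradiction. The claim implies that $\rho_j\geq1$ for $j<n$. So $n\leq2a/h_0$ is bounded on $\Omega$.

We can therefore let $x_0$ increase to $\bar x$ along a sequence on which $n$ is constant. For $x_0=\bar x$ we obtain
\[
-s^k\leq u_j\leq0\ \text{ for } j<n,\qquad u_n\geq0,\qquad x_n\leq a.
\]
If $x_n=a$, then $h_n\geq\lambda a/3$. Hence $n\geq1$ and $h_{n-1}\geq\lambda a/(3M)$. If $x_n<a$, then $u_n=0$, because $\bar x\notin\Omega$. So $\rho_n=M$ and $u_{n+1}>0$ by \eqref{eq:rec}. Using again that $\bar x\notin\Omega$, we get
\[
a\leq x_{n+1}\leq x_n+2h_n\leq(3/\lambda+2)h_n.
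\]
In both cases the algorithm reaches a constant $\delta$ that does not depend on $\tau$.
\end{proof}

Theorems~\ref{th:conv} and~\ref{th:uniform} together give an exact criterion.

\begin{corollary}
\label{cor:criterion}
Let $d=1$. Assume that the equilibria of $f$ are nondegenerate, and that the other zeros of $E_0$ are regular, with slopes different from $M-1$. The algorithm with the elementary controller converges uniformly, for all $K$ and $T$ as in Section~\ref{sec:conv}, if and only if no slope lies in $(0,M-1)$.
\end{corollary}

\section{About the choice of the controller}
\label{sec:choice}

This section is informal, and nothing else depends on it. A maximal ratio is meant to stop one accidentally small estimate from producing a long step. Lemma~\ref{lem:steps} confirms that one accident is harmless. For systems, two consecutive accidents impose $2d$ conditions on the $d+1$ unknowns $(y,\rho)$, which is too many. For scalar equations they only impose $y=y_*$ and $\rho=1+\lambda$, and a continuous controller has this ratio at its disposal.

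Lowering $M$ reduces the range of bad slopes, but never empties it. Restricting the ratios is more effective. By Proposition~\ref{prop:generic}, a code whose steps can only grow by finitely many ratios converges for generic equations in every dimension. In this respect, halving and doubling is safer than continuous control. Other modifications are proposed in \cite{Stu97,CHMR97}.

The bad parameters that we construct are very sparse. In Lemma~\ref{lem:nested}, each interval is shorter than the previous one by a factor of roughly $z_n$, and $z_n$ grows geometrically. One should therefore not expect to meet a long sequence of accidents by chance. Our results rule out a convergence theorem for the unmodified algorithm and generic scalar equations. They do not say that its typical behaviour is poor, and we have not estimated the measure of the set of all bad parameters.

\section{Examples of applications for two standard pairs}
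\label{sec:examples}

We now show that every positive slope occurs for the pair of Dormand and Prince \cite{DorPri80}, which is used in \texttt{ode45}, and for the pair of Bogacki and Shampine \cite{BogSha89}, which is used in \texttt{ode23}. Condition \eqref{eq:pair} and the formulas below are checked in the Appendix.

\subsection{The Dormand-Prince pair}

Here $p=k=5$. For $f(y)=1+3y^2+2y^3-6y^4+\xi y^5$, we have $E_0(0)=0$ and
\begin{equation}
\label{eq:DP}
\dot E_0(0)=\frac{355\xi+984}{270000},\qquad E_1(0)=\frac{19099\xi-167466}{24300000},\qquad L_0(0)=-\frac{\xi+6}{5400}.
\end{equation}
For $-984/355<\xi<167466/19099$, the origin is a regular zero, and its slope
\[
\lambda=\frac{90(355\xi+984)}{167466-19099\xi}
\]
runs through $(0,\infty)$. For $\xi=3$, we get $\lambda=20490/12241\approx1.67$.

\subsection{The Bogacki-Shampine pair}

Here $p=k=3$. For $f(y)=1+y-y^2/2+\xi y^3/6$, we have $E_0(0)=0$ and
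\begin{equation}
\label{eq:BS}
\dot E_0(0)=\frac{3-\xi}{48},\qquad E_1(0)=\frac{24-13\xi}{1152},\qquad L_0(0)=-\frac{\xi+12}{288}.
\end{equation}
For $24/13<\xi<3$, the origin is a regular zero, and its slope $\lambda=24(3-\xi)/(13\xi-24)$ runs through $(0,\infty)$. For $\xi=12/5$, we get $\lambda=2$.

\subsection{The counterexamples}

\begin{theorem}
Consider one of these two pairs.
\begin{enumerate}
\item For every continuous controller, there is a nonempty $C^k$ open set of scalar equations, each of which has an initial condition for which the algorithm does not converge as $\tau\to0$.
\item Consider the elementary controller, with any $s\in(0,1)$ and $M>3$, and the equation
\begin{align*}
y'&=1+3y^2+2y^3-6y^4+3y^5&&\text{for the Dormand-Prince pair,}\\
y'&=1+y-\tfrac12y^2+\tfrac25y^3&&\text{for the Bogacki-Shampine pair.}
\end{align*}
There is $a>0$ such that the algorithm converges for no initial condition in $(-a,0)$. Every $C^k$ close equation also has an open interval of initial conditions for which the algorithm does not converge.
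\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, choose $\xi$ such that $\lambda\in(\lambda_0,M-1)$ and apply Theorem~\ref{th:continuous}. For the second part, both slopes lie in $(5/4,M-1)$, and we apply Theorem~\ref{th:open}. Having a regular zero with slope in a given open interval is a $C^k$ open condition.
\end{proof}

\begin{remark}
The same families show that the rate in Corollary~\ref{cor:systems} is sharp. Take $d$ uncoupled copies of one of the two equations above. The origin is a zero of $E_0$ at which $DE_0$ is invertible, $\dot E_0\neq0$ and $L_0\neq0$. Such a zero persists under perturbation, so Proposition~\ref{prop:sharp} applies to an open set of systems in every dimension.
\end{remark}

\begin{remark}
The possible slopes do depend on the pair. For the Heun-Euler pair, $e=h(f(y+hf(y))-f(y))/2$. At a regular zero, $\dot E_0=f''f^2/2$ and $E_1=f''f^2/4$, so that $\lambda=-2$ and Theorem~\ref{th:conv} applies.
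\end{remark}

\section*{Appendix}

We derive \eqref{eq:DP} and \eqref{eq:BS} from the expansion of a Runge-Kutta step in elementary differentials \cite[Section II.2]{HNW93}. The coefficient of a tree in $e$ is its elementary weight, computed with $\beta$, divided by the order of its symmetry group. For $\Phi-\varphi_h$, we use $b$ and subtract the weight of the exact solution. Products and powers of vectors are taken componentwise, and $f_j=f^{(j)}(0)$.

\medskip
\noindent\textit{Proof of \eqref{eq:DP}.}
The tableau of \cite{DorPri80} gives
\begin{align*}
c&=\left(0,\tfrac15,\tfrac3{10},\tfrac45,\tfrac89,1,1\right),\\
b&=\left(\tfrac{35}{384},0,\tfrac{500}{1113},\tfrac{125}{192},-\tfrac{2187}{6784},\tfrac{11}{84},0\right),\\
\beta&=\left(\tfrac{71}{57600},0,-\tfrac{71}{16695},\tfrac{71}{1920},-\tfrac{17253}{339200},\tfrac{22}{525},-\tfrac1{40}\right),\\
Ac^3&=\left(0,0,\tfrac9{5000},\tfrac{124}{1875},\tfrac{1288}{54675},\tfrac{173}{1650},\tfrac14\right),
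\end{align*}
and $\gamma=-97/120000$. We have $Ac=c^2/2$ and $Ac^2=c^3/3$ in all components except the second, where $b$ and $\beta$ vanish. We find
\begin{gather*}
m_4=\frac{71}{270000},\qquad m_5=\frac{19099}{24300000},\qquad \beta^TAc^3=-\frac{37}{60000},\qquad \beta^T(c\,Ac^3)=-\frac{1567}{1620000},\\
b^Tc^5=\frac16-\frac1{5400},\qquad b^T(c\,Ac^3)=\frac1{24}.
\end{gather*}
In particular \eqref{eq:pair} holds. The trees with five vertices give
\[
E_0=\frac{m_4}{24}f^{(4)}f^4+\left(\frac{m_4}4+\frac{\beta^TAc^3}6\right)f'f'''f^3+\frac{m_4}6(f'')^2f^3+(f')^2G,
\]
where $G$ is a polynomial in the derivatives of $f$. Assume that $f_0=1$ and $f_1=0$. Among the trees with six vertices, only the three in which no vertex has exactly one child contribute at the origin. Their elementary weights are $\beta^Tc^5$, $\beta^T(c^2Ac^2)$ and $\beta^T(c\,Ac^3)$, and their symmetry groups have orders $120$, $4$ and $6$. Therefore
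\begin{align*}
E_0(0)&=m_4\left(\frac{f_4}{24}+\frac{f_2^2}6\right),&
\dot E_0(0)&=\frac{m_4}{24}f_5+\left(\frac{7m_4}{12}+\frac{\beta^TAc^3}6\right)f_2f_3,\\
L_0(0)&=-\frac1{5400}\left(\frac{f_5}{120}+\frac{f_2f_3}{12}\right),&
E_1(0)&=\frac{m_5}{120}f_5+\left(\frac{m_5}{12}+\frac{\beta^T(c\,Ac^3)}6\right)f_2f_3.
\end{align*}
It remains to substitute $f_2=6$, $f_3=12$, $f_4=-144$ and $f_5=120\xi$. \hfill$\qed$

\medskip
\noindent\textit{Proof of \eqref{eq:BS}.}
The tableau of \cite{BogSha89} gives
\begin{gather*}
c=\left(0,\tfrac12,\tfrac34,1\right),\qquad b=\left(\tfrac29,\tfrac13,\tfrac49,0\right),\qquad \beta=\left(-\tfrac5{72},\tfrac1{12},\tfrac19,-\tfrac18\right),\\
Ac=\left(0,0,\tfrac38,\tfrac12\right),\qquad Ac^2=\left(0,0,\tfrac3{16},\tfrac13\right),\qquad A^2c=\left(0,0,0,\tfrac16\right).
\end{gather*}
Thus $\gamma=-1/48$, $m_2=-1/24$ and $m_3=-13/192$, and \eqref{eq:pair} holds. Moreover $\beta^T(c\,Ac)=-1/32$ and $\beta^TAc^2=\beta^TA^2c=-1/48$. We obtain
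\begin{align*}
E_0&=-\tfrac1{48}\left(f''f^2+(f')^2f\right),&
\dot E_0&=-\tfrac1{48}\left(f'''f^3+4f''f'f^2+(f')^3f\right),\\
L_0&=-\tfrac1{288}f'''f^3-\tfrac1{24}(f')^3f,&
E_1&=-\tfrac1{48}\left(\tfrac{13}{24}f'''f^3+2f''f'f^2+(f')^3f\right),
\end{align*}
and we substitute $f_0=f_1=1$, $f_2=-1$ and $f_3=\xi$. \hfill$\qed$

\end{document}
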